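# Dimension-free Harnack inequalities for stochastic differential equations with measurable coefficients: the sharp threshold and related applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stochastic differential equations on $\mathbb R^d$ whose measurable coefficients satisfy $\lambda I\le\sigma\sigma^*\le\Lambda I$ and
$$2\langle b(t,x)-b(t,y),x-y\rangle+\|\sigma(t,x)-\sigma(t,y)\|_{HS}^2\le K_0+K_1|x-y|^2 .$$
We prove that Wang's Harnack inequality holds on this class with dimension-free constants if and only if $K_0<8\lambda$. Below the threshold it holds for every power $\gamma>1$, with no extra constant. At the threshold it fails for every power, even if the noise is additive or the drift is monotone. As an application, we obtain the inequality for every power for equations with a Lipschitz drift, an $L^p$-$L^q$ singular drift and a uniformly continuous diffusion matrix.

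AMS Subject Classification (2020): 60H10, 60J60

Keywords: Harnack inequality; measurable coefficients; coupling by change of measure; singular drift

## 1. Introduction

The inequality
$$(P_tf(y))^\gamma\le P_tf^\gamma(x)\,e^{\Psi_\gamma(t,x,y)},\qquad f\ge0,\tag{1.1}$$
was found by Wang [14] for diffusions with curvature bounded below. Unlike the classical parabolic Harnack inequality, its constants do not involve the dimension. It is said to have *no extra constant* if $\Psi_\gamma(t,x,y)\to0$ as $y\to x$. In that case it implies the strong Feller property.

For the stochastic differential equation (SDE)
$$dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t\tag{1.2}$$
with $\sigma\sigma^*\ge\lambda I$, the role of the curvature bound is played by the condition
$$2\langle b(t,x)-b(t,y),x-y\rangle+\|\sigma(t,x)-\sigma(t,y)\|_{HS}^2\le g(|x-y|).\tag{1.3}$$
Using the coupling by change of measure of [1], Wang [15] proved (1.1) for $g(r)=Kr^2$ and sufficiently large $\gamma$. Irregular drifts were treated in [9, 13]. Zhang and Yuan [17] reached $g(r)=K(r^2\vee r^{2\beta})$ with $\beta>\frac12$. Through Zvonkin's transformation, this gave them (1.1) with no extra constant for large $\gamma$ and $L^p$-$L^q$ drifts with $\frac dp+\frac2q<\frac12$. Ren [11] allowed a Dini-type modulus and $\frac dp+\frac2q<1$, for large $\gamma$ and with an extra constant.

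In this paper we determine how large $g$ may be. For $g(r)=K_0+K_1r^2$ and bounded $\sigma$, a dimension-free inequality (1.1) holds exactly when
$$K_0<8\lambda ,$$
see Theorems 2.1 and 3.1. In particular, the coefficients need not be continuous. Moreover, neither the restriction on $\gamma$ nor the extra constant is needed.

The usual couplings do not reach this threshold. For $\sigma=I$ and $K_1=0$, coupling by reflection [4, 10] compares the distance with a Bessel process of dimension $1+K_0/4$, so it requires $K_0<4$. Coupling by change of measure has a logarithmically divergent cost for every $K_0>0$. The same logarithm appears in the discrete-time bounds of [2].

We keep this divergent coupling, but split the forcing equally between the two processes. If they are forced to meet at time $t$, each Girsanov density grows at most like $(t-s)^{-K_0/(8\lambda)-o(1)}$. This is integrable when $K_0<8\lambda$. After averaging over $t$, it can be absorbed by the energy of the martingale $P_{s,T}f(X_s)$. We obtain a total variation estimate, which an entropy argument upgrades to (1.1).

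Section 2 contains the Harnack inequality. Section 3 gives counterexamples at $K_0=8\lambda$. Singular drifts are treated in Section 4.

We write $\mu(f)=\int f\,d\mu$ and $\|\mu-\nu\|=\sup_E|\mu(E)-\nu(E)|$. We denote the Wasserstein distances by $\mathbb W_1,\mathbb W_2$, relative entropy by $H(\nu|\mu)$, and the nonnegative bounded Borel functions by $\mathscr B_b^+$. We use the entropy inequality $\nu(F)\le H(\nu|\mu)+\log\mu(e^F)$.

## 2. Harnack inequality with power

Let $b:[0,\infty)\times\mathbb R^d\to\mathbb R^d$ be Borel and locally bounded, and let $\sigma:[0,\infty)\times\mathbb R^d\to\mathbb R^d\otimes\mathbb R^d$ be Borel. Our hypotheses are the following.

**(H1)** There are $0<\lambda\le\Lambda$ such that $\lambda I\le\sigma\sigma^*(t,x)\le\Lambda I$ for all $t,x$.

**(H2)** There are $K_0\ge0$ and $K_1\in\mathbb R$ such that (1.3) holds for all $t,x,y$ with $g(r)=K_0+K_1r^2$.

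Under these hypotheses (1.2) has non-explosive weak solutions. Given a weak solution $X^x$ for each starting point $x$, put $P_tf(x)=\mathbb Ef(X_t^x)$. Set
$$\rho=\rho_t(x,y)=\frac{K_1|x-y|^2}{1-e^{-K_1t}},$$
understood as $|x-y|^2/t$ when $K_1=0$.

**Theorem 2.1.** *Assume (H1), (H2) and $K_0<8\lambda$. Then the weak solutions $X^x$ can be chosen so that, for all $\gamma>1$, $t>0$, $x,y\in\mathbb R^d$ and $f\in\mathscr B_b^+$,*
$$(P_tf(y))^\gamma\le P_tf^\gamma(x)\exp\{C_\gamma(\rho^\alpha+\rho)\},\tag{2.1}$$
$$\|P_t(x,\cdot)-P_t(y,\cdot)\|\le C\rho^\alpha.\tag{2.2}$$
*Here $\alpha\in(0,1)$ and $C$ depend only on $\lambda,\Lambda,K_0$, and $C_\gamma$ depends only on $\gamma,\lambda,\Lambda,K_0$.*

**Remark 2.2.** (1) No choice is involved when (1.2) is unique in law, for instance when $\sigma\sigma^*$ is continuous.

(2) Suppose that $b$ is the sum of a one-sided Lipschitz field and a bounded measurable field, and that $\sigma$ is uniformly continuous, all uniformly in $t$. Then (H2) holds with arbitrarily small $K_0$. The theorem also allows $\sigma$ to have a measurable part whose Hilbert–Schmidt oscillation is less than $\sqrt{8\lambda}$.

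(3) Let $\mu=P_t(x,\cdot)$ and $\nu=P_t(y,\cdot)$. Since $H(\nu|\mu)\le\log\mu((d\nu/d\mu)^2)$, the case $\gamma=2$ gives the log-Harnack inequality
$$P_t\log f(y)\le\log P_tf(x)+C_2(\rho^\alpha+\rho).$$
For $K_1<0$, (2.2) gives exponential mixing at the dimension-free rate $\alpha|K_1|$. We do not determine the best $\alpha$.

### 2.1. Proof of Theorem 2.1

We work with coupling operators as in [4]. A *regular system* on $[0,T]$ with constants $\Lambda,K$ consists of smooth coefficients $b(t,x)$ and $a(t,x)$ with $I\le a\le\Lambda I$, and a continuous matrix $\hat a(t,x,y)$, such that
$$\Gamma:=\begin{pmatrix}a(t,x)&\hat a(t,x,y)\\ \hat a^*(t,x,y)&a(t,y)\end{pmatrix}\ge0,\qquad 2\langle b(t,x)-b(t,y),x-y\rangle+\operatorname{tr}A\le K,\tag{2.3}$$
where $A=a(t,x)+a(t,y)-\hat a-\hat a^*$. Note that $0\le A\le4\Lambda I$. Time shifts and Brownian scaling preserve regular systems and their constants.

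By (2.3),
$$2\langle b(t,x),x\rangle\le K+2|b(t,0)||x|.\tag{2.4}$$
Hence $L=\frac12\operatorname{tr}(a\nabla^2)+b\cdot\nabla$ generates a unique non-explosive diffusion. We denote its transition probabilities by $P_{s,t}(x)=P_{s,t}(x,\cdot)$. For $f\in C_b$, the function $u(s,x)=P_{s,t}f(x)$ is continuous for $s\le t$. For $s<t$ it is smooth and solves $(\partial_s+L)u=0$.

The theorem follows from three lemmas, which are proved in Subsection 2.3.

**Lemma 2.3.** *For a regular system with $K<8$, there are $C_0$ and $\alpha_0\in(0,1]$, depending only on $\Lambda,K$, such that*
$$\|P_{s,t}(x)-P_{s,t}(y)\|\le C_0\Big(\frac{|x-y|^2}{t-s}\Big)^{\alpha_0},\qquad0\le s<t\le T.\tag{2.5}$$

**Lemma 2.4.** *Suppose that a regular system, with any $K\ge0$, satisfies (2.5). Then for every $\gamma>1$ there is $C_\gamma$, depending only on $\gamma,\Lambda,K,C_0,\alpha_0$, such that*
$$(P_{s,t}f(y))^\gamma\le P_{s,t}f^\gamma(x)\exp\Big\{C_\gamma\Big(1+\frac{|x-y|^2}{t-s}\Big)\Big\},\qquad f\in\mathscr B_b^+ .$$

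**Lemma 2.5.** *Let $\mu,\nu$ be probability measures and let $\rho\ge0$. Suppose that $\|\mu-\nu\|\le C_0\rho^{\alpha_0}$ and that $\nu(f)^\gamma\le\mu(f^\gamma)e^{C_\gamma(1+\rho)}$ for all $\gamma>1$ and $f\in\mathscr B_b^+$. Then*
$$\nu(f)^\gamma\le\mu(f^\gamma)\exp\{C'_\gamma(\rho^{\alpha_0/2}+\rho)\},$$
*where $C'_\gamma$ depends only on $\gamma$ and the constants in the hypotheses.*

We now prove Theorem 2.1. Put $\varphi(t)=\int_0^te^{-K_1s}ds$ and
$$\widetilde X_{\varphi(t)}=\lambda^{-1/2}e^{-K_1t/2}X_t .\tag{2.6}$$
At corresponding points, the coefficients of $\widetilde X$ are $\lambda^{-1/2}\sigma$ and $\lambda^{-1/2}e^{K_1t/2}(b-\frac12K_1x)$. They satisfy (H1) and (H2) on $[0,\varphi(\infty))$ with constants $(1,\Lambda/\lambda,K_0/\lambda,0)$. Since $\rho=|x-y|^2/\varphi(t)$, we may assume that $\lambda=1$, $K_1=0$ and $K:=K_0<8$.

Set $b=0$ and $\sigma=I$ at negative times. Let $\eta_n$ be nonnegative space-time mollifiers supported in positive times. Define $b_n=b*\eta_n$,
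$$\hat a_n(t,x,y)=\int\sigma(t-s,x-z)\,\sigma^*(t-s,y-z)\,\eta_n(s,z)\,ds\,dz,$$
and $a_n(t,x)=\hat a_n(t,x,x)$. The matrix $\hat a_n$ is continuous because translations are continuous in $L^2_{loc}$. Averaging (H1) and (H2) shows that $(b_n,a_n,\hat a_n)$ is a regular system with constants $\Lambda,K$ on each compact time interval. By Lemmas 2.3–2.5, its transition probabilities $P^n_{0,t}$ satisfy (2.1) and (2.2) uniformly in $n$, with $\alpha=\alpha_0/2$.

For each starting point, the laws of these diffusions are tight by (2.4) and local boundedness. We have $b_n\to b$ and $a_n\to\sigma\sigma^*$ almost everywhere and locally boundedly. By Krylov's estimate, every limit point is therefore a weak solution of (1.2), see [7, Section 2.6].

Choose a subsequence along which the laws converge for all $x\in\mathbb Q^d$. By (2.2), $P^n_{0,t}f(x)$ then converges for all $x$, $t>0$ and $f\in C_b$. For each $x$, let $X^x$ be any limit point along this subsequence. Both inequalities pass to the limit for continuous test functions. They extend to Borel functions by approximation in $L^\gamma(P_t(x,\cdot)+P_t(y,\cdot))$. ∎

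### 2.2. Estimates for couplings

Fix a regular system, points $x,y$, a time $t\in[1,2]$ with $t\le T$, and $\vartheta\in[0,1]$. On $[0,t)$ consider
$$\begin{aligned}dX_s&=b(s,X_s)\,ds-\vartheta\,\xi_s\,ds+dM^X_s,&X_0&=x,\\ dY_s&=b(s,Y_s)\,ds+(1-\vartheta)\,\xi_s\,ds+dM^Y_s,&Y_0&=y,\end{aligned}\qquad \xi_s=\frac{X_s-Y_s}{t-s},\tag{2.7}$$
where the continuous martingale $(M^X,M^Y)$ has covariation $\Gamma(s,X_s,Y_s)\,ds$. The coefficients are continuous, so a weak solution exists. By (2.4) it does not explode before $t$.

With $a_r=a(r,X_r)$, put
$$D^X_s=\exp\Big\{-\vartheta\int_0^s\langle a_r^{-1}\xi_r,dM^X_r\rangle+\frac{\vartheta^2}2\int_0^s\langle a_r^{-1}\xi_r,\xi_r\rangle\,dr\Big\}.$$
Define $D^Y$ in the same way, with $Y$ in place of $X$ and $\vartheta-1$ in place of $\vartheta$.

**Lemma 2.6.** *(1) For $s<t$, we have $\mathbb E|\xi_s|^2\le|x-y|^2+K/(t-s)$.*

*(2) For $s<t$ and Borel $F\ge0$,*
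$$\mathbb E\big[F(X_s)/D^X_s\big]\le P_{0,s}F(x),\qquad\mathbb E\big[F(Y_s)/D^Y_s\big]\le P_{0,s}F(y).$$

*(3) Let $\eta\in(0,\frac12]$, $R>0$ and $\bar\vartheta=\vartheta\vee(1-\vartheta)$. Outside an event of probability at most $3e^{-\eta R/(8\Lambda)}$, we have for all $s<t$*
$$\log(D_s^X\vee D_s^Y)\le\frac{\bar\vartheta^2/2+\eta}{1-\eta}\Big(|x-y|^2+K\log\frac t{t-s}+R\Big)+R .$$

*Proof.* Let $Z=X-Y$ and $M=M^X-M^Y$. By Itô's formula and (2.3),
$$d|Z_s|^2\le\Big(K-\frac{2|Z_s|^2}{t-s}\Big)ds+2\langle Z_s,dM_s\rangle.\tag{2.8}$$

(1) By (2.8), the drift of $|\xi_s|^2=|Z_s|^2/(t-s)^2$ is at most $K/(t-s)^2$. The claim follows by localization and Fatou's lemma.

(2) For $0\le F\in C_b$, Itô's formula shows that $P_{r,s}F(X_r)/D_r^X$, $r\le s$, is a nonnegative local martingale. This gives the first inequality for such $F$, and hence as an inequality between measures. The same argument applies to $Y$.

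(3) Put $I_s=\int_0^s|\xi_r|^2dr$ and $n_s=2\int_0^s\langle\xi_r,dM_r\rangle$. Applying (2.8) to $|Z_s|^2/(t-s)$ gives
$$I_s\le|x-y|^2+K\log\frac t{t-s}+n_s .$$
Let $m$ be any one of $n$ and the martingale parts of $\log D^X$ and $\log D^Y$. Then $\langle m\rangle\le16\Lambda I$. Apply the maximal inequality to $\exp(\beta m-\frac12\beta^2\langle m\rangle)$ with $\beta=\eta/(8\Lambda)$. It shows that, outside an event of probability at most $e^{-\beta R}$, we have $m_s\le\eta I_s+R$ for all $s<t$.

When this holds for all three martingales,
$$(1-\eta)I_s\le|x-y|^2+K\log\frac t{t-s}+R,\qquad\log(D^X_s\vee D_s^Y)\le\Big(\frac{\bar\vartheta^2}2+\eta\Big)I_s+R .\qquad∎$$

The second part of the next lemma adapts the Girsanov proof of Talagrand's inequality in [5].

**Lemma 2.7.** *For every regular system,*
$$\mathbb W_2(P_{s,t}(x),P_{s,t}(y))^2\le|x-y|^2+K(t-s).\tag{2.9}$$
*If $f\in C_b$, $\inf f>0$, and $\nu=fP_{0,t}(y)$ is a probability measure, then*
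$$\mathbb W_2(\nu,P_{0,t}(y))^2\le e\,t\,\big(K+2\Lambda H(\nu|P_{0,t}(y))\big).\tag{2.10}$$

*Proof.* For (2.9), use (2.7) without the terms containing $\xi$, and apply (2.3).

For (2.10), let $u(s,\cdot)=P_{s,t}f$ and $v=a\nabla\log u$. Weight the law of the diffusion started at $y$ by $f$ evaluated at time $t$. The result is the unique, non-explosive diffusion with drift $b+v$ on $[0,t)$, and its terminal law is $\nu$. Itô's formula for the bounded function $\log u$ along this diffusion gives
$$H(\nu|P_{0,t}(y))=\frac12\mathbb E\int_0^t\langle a\nabla\log u,\nabla\log u\rangle\,ds\ge\frac1{2\Lambda}\mathbb E\int_0^t|v|^2ds .$$
Couple it with the original diffusion started at $y$, using the covariation $\Gamma$. If $Z$ is their difference, the drift of $|Z|^2$ is at most $K+|Z|^2/t+t|v|^2$. Hence
$$e^{-s/t}\,\mathbb E|Z_s|^2\le Kt+t\,\mathbb E\int_0^t|v|^2dr .$$
Let $s\uparrow t$ and use the lower semicontinuity of $\mathbb W_2$. ∎

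### 2.3. Proofs of Lemmas 2.3–2.5

***Proof of Lemma 2.3.*** The proof has two steps.

*Step (i): for each $R_0>0$ there is $c=c(R_0,\Lambda,K)\in(0,1)$ such that*
$$\|P_{s,t}(x)-P_{s,t}(y)\|\le1-c\qquad\text{if }|x-y|^2\le R_0(t-s).\tag{2.11}$$

By scaling we take the time interval to be $[0,3]$, so that $|x-y|^2\le3R_0$. In this step, constants depend only on $R_0,\Lambda,K$. Let $f\in C_b$ with $0\le f\le1$, and put
$$u(s,\cdot)=P_{s,3}f,\qquad\delta=1-u(0,x)+u(0,y).$$
We must bound $\delta$ from below. Define
$$\mathcal E(s)=P_{0,s}|\nabla u(s,\cdot)|^2(x)+P_{0,s}|\nabla u(s,\cdot)|^2(y).$$
Along the diffusion, $u$ is a martingale with values in $[0,1]$. Since $a\ge I$, its quadratic variation gives
$$\int_0^3\mathcal E(s)\,ds\le u(0,x)(1-u(0,x))+u(0,y)(1-u(0,y))\le\delta.\tag{2.12}$$

Fix $t\in[1,2]$ and use the coupling (2.7) with $\vartheta=\frac12$. Because $K<8$, we can choose $\eta\in(0,\frac12]$ with
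$$\theta:=K\,\frac{1/8+\eta}{1-\eta}<1 .$$
By Lemma 2.6(3), there is a constant $C_1$, independent of $t$, such that
$$\tau=t\wedge\inf\{s<t:\ D_s^X\vee D^Y_s>C_1(t-s)^{-\theta}\}$$
satisfies $\mathbb P(\tau<t)\le\frac12$. By Lemma 2.6(2),
$$\mathbb E\Big[\mathbf 1_{\{s<\tau\}}\big(|\nabla u(s,X_s)|^2+|\nabla u(s,Y_s)|^2\big)\Big]\le C_1(t-s)^{-\theta}\mathcal E(s).\tag{2.13}$$

Put $U_s=u(s,X_s)-u(s,Y_s)$. We claim that $\mathbb E|U_s|\to0$ as $s\uparrow t$. By Lemma 2.6(1), $\mathbb E|X_s-Y_s|^2\to0$ and $\mathbb E\int_0^t|\xi_s|ds<\infty$. Itô's formula and (2.4) then give $\sup_{s<t}\mathbb E\sqrt{1+|X_s|^2}<\infty$, so the laws of $X_s$ are tight. The claim follows because $u$ is bounded and continuous.

The drift of $U$ is $-\frac12\langle\xi_s,\nabla u(s,X_s)+\nabla u(s,Y_s)\rangle$. Since $|U|\le1$, localization gives, for $r<t$,
$$1-\delta=U_0\le\mathbb P(\tau<t)+\mathbb E|U_r|+\frac12\mathbb E\int_0^\tau|\xi_s|\big(|\nabla u(s,X_s)|+|\nabla u(s,Y_s)|\big)ds .$$
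Let $r\uparrow t$. The Cauchy–Schwarz inequality, Lemma 2.6(1) and (2.13) yield
$$\frac12-\delta\le C\int_0^t(t-s)^{-\frac{1+\theta}2}\sqrt{\mathcal E(s)}\,ds .$$
The function $\mathcal E$ does not depend on $t$, and $\frac{1+\theta}2<1$. Integrating over $t\in[1,2]$ and using (2.12), we obtain
$$\frac12-\delta\le C'\int_0^2\sqrt{\mathcal E(s)}\,ds\le C'\sqrt{2\delta}.$$
Thus $\delta\ge c>0$, which proves (2.11).

*Step (ii): iteration over scales.* We use a weighted seminorm, in the spirit of [6]. Let $\mu,\nu$ be probability measures with finite first moments. If $|F(x)-F(y)|\le1+l|x-y|$ for all $x,y$, then
$$|\mu(F)-\nu(F)|\le\|\mu-\nu\|+l\,\mathbb W_1(\mu,\nu).\tag{2.14}$$
Indeed, $(\mu-\nu)^+$ and $(\mu-\nu)^-$ have mass $\|\mu-\nu\|$, and by Kantorovich–Rubinstein duality they can be coupled at cost $\mathbb W_1(\mu,\nu)$.

Scale the time interval to $[0,1]$. Let $u(s,\cdot)=P_{s,1}f$ with $0\le f\le1$. Take $c$ from (2.11) with $R_0=48$, and set
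$$\epsilon=\frac c6,\qquad\kappa=\Big(1-\frac c2\Big)\vee\frac{1+9\epsilon}{1+12\epsilon}\in\Big(\frac12,1\Big).$$
We prove by induction that
$$|u(4^{-n},x)-u(4^{-n},y)|\le\kappa^n(1+\epsilon2^n|x-y|),\qquad x,y\in\mathbb R^d.\tag{2.15}$$
This is clear for $n=0$. Assume it for $n$, and put $r=2^{n+1}|x-y|$. By (2.14), (2.9) and $\sqrt K\le3$,
$$\kappa^{-n}|u(4^{-n-1},x)-u(4^{-n-1},y)|\le\|P_{4^{-n-1},4^{-n}}(x)-P_{4^{-n-1},4^{-n}}(y)\|+\epsilon\Big(\frac r2+3\Big).$$
If $r\le12$, the right side is at most $1-\frac c2+\frac12\epsilon r$ by (2.11). If $r>12$, it is at most $1+\frac34\epsilon r$. Both bounds are at most $\kappa(1+\epsilon r)$, so (2.15) holds for $n+1$.

Now let $2^{-n-1}<|x-y|\le2^{-n}$. Apply (2.15), (2.14) and (2.9) on $[0,4^{-n}]$ to get
$$|u(0,x)-u(0,y)|\le\kappa^n(1+4\epsilon).$$
This proves (2.5) with $\alpha_0=\log_4(1/\kappa)$, the case $|x-y|>1$ being trivial. ∎

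***Proof of Lemma 2.4.*** Constants here depend only on $\Lambda,K,C_0,\alpha_0$.

*Step (i): there are $\gamma_0>1$ and $C$ such that, for every probability measure $\nu$,*
$$H(\nu|P_{s,t}(x))\le\gamma_0H(\nu|P_{s,t}(y))+C\Big(1+\frac{|x-y|^2}{t-s}\Big).\tag{2.16}$$

Scale the interval to $[0,2]$. Let $f\in C_b$ with $0\le f\le1$, let $u(s,\cdot)=P_{s,2}f$, and suppose that $p:=u(0,y)>0$. Use (2.7) with $t=1$ and $\vartheta=1$, so that $Y$ is the unperturbed diffusion. For $s=1-r$ with $r\in(0,1)$ we have $\mathbb Eu(s,Y_s)=p$, and hence
$$\mathbb P\big(u(s,Y_s)\ge p/2\big)\ge p/2 .$$
By (2.5), Jensen's inequality and Lemma 2.6(1),
$$\mathbb E|u(s,X_s)-u(s,Y_s)|\le C_0\big(r(|x-y|^2+K)\big)^{\alpha_0}.$$
Take $r=c_1p^{2/\alpha_0}/(1+|x-y|^2)$, with $c_1$ so small that the right side is at most $p^2/32$. Then $|u(s,X_s)-u(s,Y_s)|\le p/4$ outside an event of probability at most $p/8$.

In Lemma 2.6(3), take $\eta=\frac12$ and choose $R$ so that the exceptional probability is at most $p/8$. On an event of probability at least $p/4$, we now have both
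$$u(s,X_s)\ge\frac p4\qquad\text{and}\qquad\log D^X_s\le C\Big(1+|x-y|^2+\log\frac1p\Big).$$
Lemma 2.6(2) therefore gives $u(0,x)\ge e^{-B}p^k$, where $k>1$ is a constant and $B=C'(1+|x-y|^2)$. Write $\mu_x=P_{0,2}(x)$ and $\mu_y=P_{0,2}(y)$. By approximation,
$$\mu_x(E)\ge e^{-B}\mu_y(E)^k\qquad\text{for all Borel sets }E .$$

In particular $G=d\mu_y/d\mu_x$ exists. For $E=\{G>e^v\}$ we have $\mu_y(E)\ge e^v\mu_x(E)$, so
$$\mu_y(G>e^v)\le e^{-(v-B)/(k-1)}.$$
Integration gives $\mu_y(G^{1/k})\le ke^{B/k}$. As in [12], the entropy inequality yields, whenever $H(\nu|\mu_y)<\infty$,
$$H(\nu|\mu_x)=H(\nu|\mu_y)+\nu(\log G)\le(1+k)H(\nu|\mu_y)+B+k\log k .$$
This is (2.16).

*Step (ii): from $\gamma_0$ to any $\gamma>1$.* We use Widman's hole-filling device [16] in the time variable. A related self-improvement for optimal trajectories appears in [3].

Scale the interval to $[0,1]$. It suffices to treat $f\in C_b$ with $\inf f>0$ and $P_{0,1}f(y)=1$. Put
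$$u_t=P_{t,1}f,\qquad\nu_t=u_tP_{0,t}(y),\qquad Q_{s,t}(z)=\frac{u_t}{u_s(z)}P_{s,t}(z),$$
and let $h(t)=H(\nu_t|P_{0,t}(y))=\nu_t(\log u_t)$. For $0<s<t\le1$,
$$\nu_sQ_{s,t}=\nu_t,\qquad\int H(Q_{s,t}(z)|P_{s,t}(z))\,\nu_s(dz)=h(t)-h(s).\tag{2.17}$$
Let $\pi$ be a $\mathbb W_2$-optimal coupling of $\nu_s$ and $P_{0,s}(y)$. Joint convexity of entropy, together with (2.16), (2.17) and (2.10), gives
$$\begin{aligned}h(t)&\le\int H(Q_{s,t}(z)|P_{s,t}(z'))\,\pi(dz,dz')\\&\le\gamma_0\big(h(t)-h(s)\big)+C+\frac{Cs}{t-s}\big(1+h(s)\big).\end{aligned}$$
Take $t=Js$ with $J=2C+1$. Then
$$\big(\gamma_0-\tfrac12\big)h(s)\le(\gamma_0-1)h(Js)+C+\tfrac12 .$$
With $\kappa_1=(\gamma_0-1)/(\gamma_0-\frac12)<1$, iteration gives
$$h(J^{-n})\le\kappa_1^nh(1)+2C+1.\tag{2.18}$$

By the chain rule and the data processing inequality for entropy, followed by (2.16),
$$\begin{aligned}H(\nu_1|P_{0,1}(x))&\le H(\nu_s|P_{0,s}(x))+h(1)-h(s)\\&\le h(1)+(\gamma_0-1)h(s)+C\Big(1+\frac{|x-y|^2}s\Big).\end{aligned}$$
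Choose $s=J^{-n}$ with $n\ge1$ and $(\gamma_0-1)\kappa_1^n\le\gamma-1$. By (2.18),
$$H(\nu_1|P_{0,1}(x))\le\gamma h(1)+C_\gamma(1+|x-y|^2).$$
Since $h(1)=\nu_1(\log f)$, the entropy inequality gives
$$\log P_{0,1}f^\gamma(x)\ge\gamma h(1)-H(\nu_1|P_{0,1}(x))\ge-C_\gamma(1+|x-y|^2).\qquad∎$$

***Proof of Lemma 2.5.*** Only the case $\rho\le1$ needs proof. By duality, $G=d\nu/d\mu$ exists, and each of its moments under $\mu$ is bounded in terms of the constants $C_\gamma$. Let $m=\gamma/(\gamma-1)$. Since $G^m-1\le m|G-1|^{1/2}G^{m-1/2}$,
$$\mu(G^m)\le1+m\big(2\|\mu-\nu\|\big)^{1/2}\mu(G^{2m-1})^{1/2}\le1+C\rho^{\alpha_0/2}.$$
We conclude by Hölder's inequality, $\nu(f)^\gamma\le\mu(f^\gamma)\mu(G^m)^{\gamma-1}$. ∎

## 3. Sharpness of the threshold

The next theorem shows that the strict inequality $K_0<8\lambda$ is necessary. Either of the two terms in (H2) can cause the failure on its own.

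**Theorem 3.1.** *Let $\varepsilon\in(0,1)$. There exist a dimension $d$, points $x,y\in\mathbb R^d$ with $|x-y|=2\varepsilon$, a half-space $O$, and coefficients $b,\sigma$ such that*
$$P_1(y,O)>1-\varepsilon,\qquad P_1(x,O)<\varepsilon.\tag{3.1}$$
*The coefficients are Lipschitz in space uniformly in time, and satisfy (H1) and (H2) with $\lambda=1$, $\Lambda=1+\varepsilon$, $K_0=8$, $K_1=0$. In addition, either one of the following can be imposed:*

*(1) $\sigma=I$;*

*(2) $\langle b(t,z)-b(t,z'),z-z'\rangle\le0$ for all $t,z,z'$.*

**Remark 3.2.** Taking $f=\mathbf 1_O$ shows that no dimension-free inequality (1.1) holds at $K_0=8\lambda$. This is so for every power, even with an extra constant and even for nearby points. Taking $f=1+\varepsilon^{-1}\mathbf 1_O$ rules out the log-Harnack inequality. By scaling and (2.6), the same is true for all $\lambda\le\Lambda$, $K_0\ge8\lambda$ and $K_1\in\mathbb R$.

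### 3.1. Proof of Theorem 3.1

We work on the time interval $[0,N]$, with starting points at distance $2\varepsilon\sqrt N$. Brownian scaling then gives the theorem. For $t\ge N$ we set $b=0$ and $\sigma=I$. The idea is that, in each unit of time, the drift estimates the sign of the starting point from the old coordinates and writes it into a new coordinate.

(1) Write $x=(x^0,\dots,x^N)\in\mathbb R^{N+1}$, with $N\ge2$. Put
$$r=\varepsilon\sqrt N,\qquad\zeta=\frac1N,\qquad m=\sqrt{\frac2{1+\zeta}},\qquad\chi(v)=(-1)\vee(v\wedge1).$$
For $0\le j<N$ and $1\le k\le N$, define
$$F_j(x)=\frac{r\,x^0}{j+1}+\sum_{i=1}^j\frac{m\,x^i}{j-i+2},$$
$$\ell_k(t)=\frac{\mathbf 1_{\{t<k\}}}{2\big((t-k+1)^++\zeta\big)},\qquad\mu_k(t)=2\sqrt{\ell_k(t)}\,\mathbf 1_{[k-1,k)}(t).$$
Take $\sigma=I$, $b^0=0$ and
$$b^k(t,x)=-\ell_k(t)\,x^k+\mu_k(t)\,\chi(F_{k-1}(x)).\tag{3.2}$$
At each time at most one $\mu_k$ is nonzero. For this $k$, with $\Delta=|x^k-y^k|$,
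$$2\langle b(t,x)-b(t,y),x-y\rangle\le-2\ell_k\Delta^2+8\sqrt{\ell_k}\,\Delta\le8 .$$
So (H2) holds with $K_0=8$ and $K_1=0$.

Let $\bar X$ start at $(r,0,\dots,0)$ and solve the linear equation obtained by replacing $\chi$ with $1$ in (3.2). Its coordinates are independent Gaussian processes. The variable $\bar X^k_{k-1}$ is centered, with variance at most $\zeta$. For $s\in[0,1]$,
$$d\big(\sqrt{s+\zeta}\,\bar X^k_{k-1+s}\big)=\sqrt2\,ds+\sqrt{s+\zeta}\,dW^k_{k-1+s}.$$
Hence
$$\mathbb E\bar X^k_k=m,\qquad\operatorname{Var}\bar X^k_k\le\frac{\zeta^2+\frac12+\zeta}{1+\zeta}\le1 .$$
After time $k$, the coordinate $\bar X^k$ moves as a Brownian motion. In particular $\operatorname{Var}\bar X^k_{j+1}\le j-k+2$ for $1\le k\le j$.

It follows that $F_j(\bar X_t)$, $t\in[j,j+1]$, is a continuous Gaussian martingale with mean
$$S_j=\frac{\varepsilon^2N}{j+1}+m^2\sum_{i=2}^{j+1}\frac1i\ \ge\ \frac{\varepsilon^2N}{j+1}+2\log(j+1)-4,$$
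and that its variance at time $j+1$ is at most $S_j$. Minimizing the lower bound over $j$ gives $S_j\ge2\log(\varepsilon^2N/2)-2\ge\log N$ for large $N$. By the reflection principle, for a standard Brownian motion $B$,
$$\mathbb P\Big(\min_{t\in[j,j+1]}F_j(\bar X_t)\le1\Big)\le2\,\mathbb P(B_{S_j}\ge S_j-1)\le\frac{C}{\sqrt{S_j}}\,e^{-S_j/2},$$
where $C$ is an absolute constant.

Consider the open set of continuous paths
$$\mathcal G=\{w:\ F_j(w_t)>1\text{ for all }t\in[j,j+1]\text{ and }0\le j<N\}.$$
Summing over $j$ and using $e^{-v}\le1/v$, we get
$$\mathbb P(\bar X\notin\mathcal G)\le\frac{C'}{\sqrt{\log N}}\sum_{i=1}^N\frac1i\,e^{-\varepsilon^2N/(2i)}\le\frac{2C'}{\varepsilon^2\sqrt{\log N}}<\varepsilon\tag{3.3}$$
for large $N$. Fix such an $N$.

Let $X$ solve the equation with drift (3.2), with the same starting point and noise as $\bar X$. By pathwise uniqueness, $X=\bar X$ until the first time at which $F_{\lfloor t\rfloor}(\bar X_t)\le1$. So $X=\bar X$ on the event $\{\bar X\in\mathcal G\}$. With $O=\{F_{N-1}>0\}$, this gives $\mathbb P(X_N\in O)>1-\varepsilon$. Since $b$ is odd, the solution started at $(-r,0,\dots,0)$ ends in $-O$ with the same probability. This proves (3.1) in case (1).

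(2) Keep the same $N$ and add a fast variable $z\in\mathbb R^n$. Let $c_n$ be the mean norm of a standard Gaussian vector in $\mathbb R^n$, so that $c_n/\sqrt n\to1$. For $\omega>0$ put
$$\varsigma(v)=1+\sqrt{2/n}\,(1+v),\qquad\psi(z)=\sqrt\omega\,|z|-c_n\varsigma(0)/\sqrt2 .$$
With an independent $n$-dimensional Brownian motion $W'$, consider
$$\begin{aligned}dX^0_t&=dW^0_t,\\ dX^k_t&=\big(-\ell_k(t)X^k_t+\mu_k(t)\psi(Z_t)\big)dt+dW^k_t,\qquad1\le k\le N,\\ dZ_t&=-\omega Z_t\,dt+\varsigma\big(\chi(F_{\lfloor t\rfloor}(X_t))\big)\,dW'_t,\end{aligned}\tag{3.4}$$
started at $X_0=(\pm r,0,\dots,0)$ and $Z_0=0$.

The drift is monotone, because for the active index $k$,
$$-\ell_k\Delta^2+2\sqrt{\ell_k\omega}\,\Delta\,|z-z'|-\omega|z-z'|^2\le0 .$$
The diffusion coefficient is diagonal and lies between $I$ and $(1+\sqrt{8/n})I$. Its squared Hilbert–Schmidt oscillation is at most $n\cdot\frac2n\cdot4=8$. Thus (H1) and (H2) hold with the required constants when $n$ is large.

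Now replace $\chi$ in (3.4) by the constant $\pm1$, with the sign of the starting point. Then $\sqrt\omega Z_{t/\omega}$ is an Ornstein–Uhlenbeck process whose law does not depend on $\omega$. Its invariant covariance is $\frac12\varsigma(\pm1)^2I$, so the invariant mean of $\psi(Z)$ is $\pm c_n/\sqrt n$. By the ergodic theorem,
$$\sup_{t\le N}\Big|\int_0^t\psi(Z_s)\,ds\mp\frac{c_n}{\sqrt n}\,t\Big|\to0\quad\text{in probability as }\omega\to\infty .$$
The equations for $X^k$ are linear, with bounded piecewise smooth coefficients. Variation of constants and integration by parts show that $X$ converges in law to $\pm\bar X$ in the uniform topology, as first $\omega\to\infty$ and then $n\to\infty$.

Since $\mathcal G$ is open, (3.3) gives $\mathbb P(X\in\pm\mathcal G)>1-\varepsilon$ for suitable large $n$ and $\omega$. On this event the system with constant $\chi$ coincides with (3.4), by pathwise uniqueness. This proves (3.1) in case (2). ∎

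**Remark 3.3.** The example in case (1) can be made autonomous if $K_1=\varepsilon$ is allowed. Truncate each component of $b$ at a high level, and then mollify in time. Both operations preserve the bound $8$, and the new drift has a bounded time derivative. Add a coordinate $\Theta_t=Vt+W''_t$, with $W''$ an independent Brownian motion, and replace $t$ by $\Theta/V$ in $b$. Then (H2) holds with $K_0=8$ and $K_1=O(1/V)$. By Gronwall's inequality, each modification changes the solutions arbitrarily little in probability. Since $O$ and $-O$ are open, (3.1) persists.

## 4. Applications

We turn to the equation studied in [17],
$$dX_t=b(t,X_t)\,dt+b_0(t,X_t)\,dt+\sigma(t,X_t)\,dW_t,\qquad t\in[0,T],\tag{4.1}$$
under (H1) and the following hypothesis.

**(H3)** $b(t,\cdot)$ is Lipschitz and $b(t,0)$ is bounded, uniformly in $t\in[0,T]$.

Write $L^p_q(s,t)=L^q([s,t];L^p(\mathbb R^d))$. In this section, constants may depend on $d$, $T$ and the data in the hypotheses.

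**Theorem 4.1.** *Assume (H1), (H3) and one of the following conditions.*

*(1) $\sigma\sigma^*$ is uniformly continuous in $x$, uniformly in $t$, and $b_0\in L^p_q(0,T)$ with $p,q\in(2,\infty)$ and $\frac dp+\frac2q<1$. In this case let $\widetilde P_t$ correspond to the weak solution of (4.1) obtained from (1.2) by Girsanov's theorem.*

*(2) $\sigma$ is merely measurable and $b_0=0$. In this case let $\widetilde P_t$ correspond to weak solutions selected as in Subsection 2.1.*

*Then there is $\alpha\in(0,1)$ such that, for every $\gamma>1$ and some constant $C_\gamma$,*
$$(\widetilde P_tf(y))^\gamma\le\widetilde P_tf^\gamma(x)\exp\Big\{C_\gamma\Big[\Big(\frac{|x-y|^2}t\Big)^\alpha+\frac{|x-y|^2}t\Big]\Big\}$$
*for all $t\in(0,T]$, $x,y\in\mathbb R^d$ and $f\in\mathscr B_b^+$.*

**Remark 4.2.** If also $\nabla\sigma\in L^p_q(0,T)$, the solution in (1) is the unique strong solution considered in [17]. Compared with the inequality with no extra constant proved there, part (1) replaces $\frac dp+\frac2q<\frac12$ by $\frac dp+\frac2q<1$. It also removes the Sobolev and Hölder conditions on $\sigma$ and the lower bound on $\gamma$.

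***Proof of Theorem 4.1.*** (1) The laws depend on $\sigma$ only through $\sigma\sigma^*$, so we may replace $\sigma$ by $(\sigma\sigma^*)^{1/2}$, which is uniformly continuous. Then (H2) holds with $K_0=\lambda$ and some $K_1$. Equation (1.2) is unique in law, and Theorem 2.1 applies to its semigroup $P_t$.

For the solution $X$ of (1.2) we use Krylov's estimate [17, Theorem 3.1]. It states that, under the present assumptions on $b$ and $\sigma$, if $p',q'\in(1,\infty)$ and $\frac d{p'}+\frac2{q'}<2$, then
$$\mathbb E\Big(\int_s^t|F|(r,X_r)\,dr\,\Big|\,\mathscr F_s\Big)\le C\|F\|_{L^{p'}_{q'}(s,t)},\qquad0\le s<t\le T .$$
Choose $\tilde q<q$ with $\frac dp+\frac2{\tilde q}<1$, and take $F=|b_0|^2$, $p'=p/2$, $q'=\tilde q/2$. With $\beta=\frac2{\tilde q}-\frac2q>0$, we obtain
$$\mathbb E\Big(\int_s^t|b_0|^2(r,X_r)\,dr\,\Big|\,\mathscr F_s\Big)\le C(t-s)^\beta.\tag{4.2}$$
By Khasminskii's lemma, the Girsanov density that adds $b_0$ has moments of all real orders, bounded uniformly in the starting point.

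Put $\rho=|x-y|^2/t$. Following [11, 13], we apply Hölder's inequality on both sides of (2.1). For every $\gamma>1$ this gives
$$(\widetilde P_tf(y))^{\gamma^3}\le C(P_tf^\gamma(y))^{\gamma^2}\le e^{C'(1+\rho)}(P_tf^{\gamma^2}(x))^\gamma\le e^{C''(1+\rho)}\widetilde P_tf^{\gamma^3}(x).\tag{4.3}$$

It remains to remove the extra constant. Pinsker's inequality and (4.2) give $\|\widetilde P_s(x,\cdot)-P_s(x,\cdot)\|\le Cs^{\beta/2}$. For $0<\rho\le1$, take $s=t\sqrt\rho$. By the Markov property and (2.2),
$$\|\widetilde P_t(x,\cdot)-\widetilde P_t(y,\cdot)\|\le\|\widetilde P_s(x,\cdot)-\widetilde P_s(y,\cdot)\|\le C\big(\rho^{\alpha/2}+\rho^{\beta/4}\big).$$
This estimate, (4.3) and Lemma 2.5 prove the assertion, with a smaller $\alpha$.

(2) Now (H2) holds with $K_0=4d\Lambda$ and some $K_1$. In Subsection 2.1, the restriction $K<8$ was used only to obtain (2.5). So it suffices to prove (2.5) uniformly for the approximating regular systems. Their drifts have a common Lipschitz constant.

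Fix such a system, times $s<t$ and a point $x$. Let $\phi$ solve $\dot\phi=b(\cdot,\phi)$ with $\phi(s)=x$. For $f\in C_b$ with $0\le f\le1$, put $u(r,\cdot)=P_{r,t}f$ and
$$v(r,z)=u\big(s+(t-s)r,\ \phi(s+(t-s)r)+\sqrt{t-s}\,z\big).$$
On $[0,1)\times\{|z|<2\}$, the function $v$ takes values in $[0,1]$ and solves a uniformly parabolic backward equation with uniformly bounded drift. The interior Hölder estimate of Krylov and Safonov [8] gives
$$|v(0,z)-v(0,0)|\le C|z|^{2\alpha_0},\qquad|z|\le1,$$
where $C$ and $\alpha_0$ depend only on $d$, the ellipticity constants and the drift bound. This is (2.5). ∎

## References

[1] M. Arnaudon, A. Thalmaier, F.-Y. Wang, Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below, *Bull. Sci. Math.* 130 (2006), 223–233.

[2] M. Bravo, J. P. Flores-Mella, C. Guzmán, Mixing times and privacy analysis for the projected Langevin algorithm under a modulus of continuity, arXiv:2501.04134.

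[3] P. Cannarsa, P. Cardaliaguet, Hölder estimates in space-time for viscosity solutions of Hamilton–Jacobi equations, *Comm. Pure Appl. Math.* 63 (2010), 590–629.

[4] M.-F. Chen, S.-F. Li, Coupling methods for multidimensional diffusion processes, *Ann. Probab.* 17 (1989), 151–177.

[5] H. Djellout, A. Guillin, L. Wu, Transportation cost-information inequalities and applications to random dynamical systems and diffusions, *Ann. Probab.* 32 (2004), 2702–2732.

[6] M. Hairer, J. C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, *Progr. Probab.* 63 (2011), 109–117.

[7] N. V. Krylov, *Controlled Diffusion Processes*, Springer, 1980.

[8] N. V. Krylov, M. V. Safonov, A property of the solutions of parabolic equations with measurable coefficients, *Izv. Akad. Nauk SSSR Ser. Mat.* 44 (1980), 161–175.

[9] H. Li, D. Luo, J. Wang, Harnack inequalities for SDEs with multiplicative noise and non-regular drift, *Stoch. Dyn.* 15 (2015); arXiv:1310.4382.

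[10] E. Priola, F.-Y. Wang, Gradient estimates for diffusion semigroups with singular coefficients, *J. Funct. Anal.* 236 (2006), 244–264.

[11] P. Ren, Singular McKean–Vlasov SDEs: well-posedness, regularities and Wang's Harnack inequality, *Stochastic Process. Appl.* 156 (2023); arXiv:2110.08846.

[12] P. Ren, F.-Y. Wang, Bi-coupling method and applications, arXiv:2302.13500.

[13] J. Shao, Harnack inequalities and heat kernel estimates for SDEs with singular drifts, *Bull. Sci. Math.* 137 (2013).

[14] F.-Y. Wang, Logarithmic Sobolev inequalities on noncompact Riemannian manifolds, *Probab. Theory Related Fields* 109 (1997), 417–424.

[15] F.-Y. Wang, Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds, *Ann. Probab.* 39 (2011), 1449–1467.

[16] K.-O. Widman, Hölder continuity of solutions of elliptic systems, *Manuscripta Math.* 5 (1971), 299–308.

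[17] S.-Q. Zhang, C. Yuan, A Zvonkin's transformation for stochastic differential equations with singular drift and applications, *J. Differential Equations* 297 (2021), 277–319. Results are quoted from the preprint arXiv:1910.05903.
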